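# When do MAP estimators exist? A characterisation, non-Gaussian priors on Banach spaces, and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the priors on a separable metric space for which every bounded continuous potential gives a strong MAP estimator, and likewise for generalised MAP estimators. Existence alone forces these estimators to be the minimisers of a Tikhonov functional. We then prove that strong MAP estimators exist, in every separable Banach space, for random series priors with $p$-exponential ($0<p\le2$), Cauchy, Student or symmetric stable coefficients, among others. The main tool is a dimension-free quantitative Anderson inequality. For $p$-exponential priors given by unconditionally convergent series, the sharp range is $p\le2$ for continuous potentials and $p\le3$ for locally Lipschitz ones. For every $p>3$, one linear observation with Gaussian noise can produce a posterior without even a weak mode. For such series, generalised modes exist for every $p$ and equal the Tikhonov minimisers.

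## 1. The problem and previous results

Let $\nu$ be a Borel probability measure on a separable metric space $X$. Write $B_r(x)$ for open balls and $M_r(\nu)=\sup_x\nu(B_r(x))$. A point $u$ is

- a *strong mode* [DLSV] if $\nu(B_r(u))/M_r(\nu)\to1$ as $r\to0$;
- a *weak mode* [HB, AKLS] if $\liminf_{r\to0}\nu(B_r(u))/\nu(B_r(v))\ge1$ for all $v\in\operatorname{supp}\nu$;
- a *generalised mode* [CHKP] if for every $r_n\to0$ there are $u_n\to u$ with $\nu(B_{r_n}(u_n))/M_{r_n}(\nu)\to1$.

For a prior $\mu$ and a potential $\Phi$, the MAP estimators are the modes of the posterior $\mu^\Phi\propto e^{-\Phi}\mu$. The central questions are whether they exist, whether the definition matters, and whether they are the Tikhonov minimisers computed in practice.

Klebanov, Lambley and Sullivan [KLS] show that exactly ten small-ball definitions satisfy their axioms, and ask for criteria to choose among them. We call their types s, e, w, ps, pw, wp *centred*, and their types gs, pgs, gwap, wgap *moving*. The types s, w and gs are the three defined above. We use only the following consequences of [KLS, §4.3].

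**(K1)** A strong mode is a mode of all ten types. A generalised mode is a mode of all four moving types.

**(K2)** If $u$ is a mode of any type and $v\in\operatorname{supp}\nu$, there are $r_n\to0$ and $u_n\to u$ with $\liminf_n\nu(B_{r_n}(u_n))/\nu(B_{r_n}(v))\ge1$. For centred types one can take $u_n=u$.

To my knowledge, the best previous results are these.

- For Gaussian priors, strong MAP estimators exist and equal the Tikhonov minimisers on every separable Banach space. This is due to Lambley [L], following [DLSV, Kr, KW]. All ten types then agree [KLS].
- Beyond Gaussian priors, the corresponding result is known for Besov-1 priors in a weighted $\ell^1$ norm [ABDH], and for angular central Gaussian priors [LST].
- For uniform series priors, generalised modes have a variational characterisation [CHKP]. That paper asks for an extension to a wider class of priors.
- Onsager–Machlup functionals, and hence weak modes, are known for certain product priors on weighted $\ell^q$ spaces. These include Cauchy priors and Besov-$p$ priors with $1\le p\le2$ [AKLS]; see also [HB]. An explicit Anderson inequality for these Besov priors, in a weighted $\ell^p$ norm, is in [LS].

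## 2. New results

### 2.1 Arbitrary priors

Put
$$J_r(x)=-\log\frac{\mu(B_r(x))}{M_r(\mu)}\in[0,\infty].$$
Call $\mu$ **regular**, with functional $I:X\to[0,\infty]$, if the following hold for every sequence $r_n\to0$.

- **(R1)** If $\sup_nJ_{r_n}(u_n)<\infty$, then $(u_n)$ has a convergent subsequence.
- **(R2)** If $u_n\to x$, then $\liminf_nJ_{r_n}(u_n)\ge I(x)$.
- **(R3)** For each $x$ there are $u_n\to x$ with $\limsup_nJ_{r_n}(u_n)\le I(x)$.

Conditions (R2) and (R3) say that $J_{r_n}$ Γ-converges to $I$. Call $\mu$ **strongly regular** if, in addition, $J_r\to I$ pointwise. In that case $I$ is an exhaustive Onsager–Machlup functional in the sense of [KLS].

**Theorem 1.** *Let $\mu$ be a Borel probability measure on a separable metric space.*

*(a) The posterior $\mu^\Phi$ has a generalised mode for every bounded continuous $\Phi$ if and only if $\mu$ is regular. Then, for every continuous $\Phi$ bounded below, the generalised modes are exactly the minimisers of $\Phi+I$.*

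*(b) The posterior $\mu^\Phi$ has a strong mode for every bounded continuous $\Phi$ if and only if $\mu$ is strongly regular. Then, for every continuous $\Phi$ bounded below, the modes of each of the ten types are exactly the minimisers of $\Phi+I$.*

### 2.2 Series priors

Let $X$ be a real separable Banach space. Let $e_k\in X$ and $e_k^*\in X^*$ be biorthogonal, and write $x_k=e_k^*(x)$. The $e_k$ need not form a basis.

Let $\xi_k$ be independent, with bounded even densities $\rho_k$ that are nonincreasing on $[0,\infty)$. Choose the versions that are upper semicontinuous and continuous at $0$. If $S=\sum_k\xi_ke_k$ converges almost surely, we call its law $\mu$ a **series prior**. Finite sums are allowed. Define
$$V_k=\log\frac{\rho_k(0)}{\rho_k},\qquad 
Q(x)=\begin{cases}\sum_kV_k(x_k)&\text{if }x=\sum_kx_ke_k,\\ \infty&\text{otherwise.}\end{cases}$$
We consider two alternative hypotheses.

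- **(H)** Each function $t\mapsto V_k(\sqrt t)$ is finite and concave on $[0,\infty)$. In this case put $N=\|S\|$.
- **(U)** The series converges unconditionally almost surely. In this case put $N=\sup_{\|f\|\le1}\sum_k|\xi_kf(e_k)|$, which is almost surely finite.

Hypothesis (H) holds for $V(t)=|t|^p$ with $0<p\le2$, and for Huber and elastic-net penalties. It also holds for every centred Gaussian scale mixture with bounded density, because $\rho(\sqrt t)$ is then log-convex. This includes Cauchy, Student and symmetric stable laws. Hypothesis (U) holds whenever $(e_k)$ is an unconditional basis.

Call $\Phi$ **admissible** if it is continuous and $\Phi(x)\ge-\phi(\|x\|)$ for some nondecreasing real function $\phi$ with $\mathbb Ee^{\phi(6N)}<\infty$. Every continuous $\Phi$ bounded below is admissible.

**Theorem 2.** *Let $\mu$ be a series prior and let $\Phi$ be admissible.*

*(a) Under (H), $\mu$ is strongly regular with functional $Q$. For each of the ten types, the set of modes of $\mu^\Phi$ is the nonempty set $\operatorname{argmin}(\Phi+Q)$.*

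*(b) Under (U), $\mu$ is regular with functional $Q$. For each of the four moving types, the set of modes of $\mu^\Phi$ is the nonempty set $\operatorname{argmin}(\Phi+Q)$. Every centred mode lies in this set.*

Every centred Gaussian measure is a series prior: orthonormalise a suitable sequence from $X^*$ in $L^2(\mu)$ and apply [B, Theorem 3.5.1]. By Fernique's theorem, part (a) therefore contains [L, Theorem 1.1], including its growth condition. Part (b) answers the question of [CHKP].

### 2.3 Sharpness

Call a basis *1-unconditional* if changing the signs of coefficients preserves the norm. Orthogonal bases are examples.

**Theorem 3.** *Let $\xi$ have a positive, continuous, even density $\rho$ that is nonincreasing on $[0,\infty)$. Put*
$$V=\log\frac{\rho(0)}\rho,\qquad \omega(t)=\sup_{s>0}\log\frac{\mathbb P(|\xi|<s)}{\mathbb P(|\xi-t|<s)}.$$
*The following are equivalent.*

*(i) Every series prior with all $\rho_k=\rho$, and with $(e_k)$ a 1-unconditional basis, is strongly regular.*

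*(ii) There is a constant $C$ such that $\omega(t)\le CV(t)$ whenever $V(t)\le1$.*

Write $\delta_k$ for the standard unit vectors. For densities proportional to $e^{-|t|^p}$, Theorem 2(a) settles the range $p\le2$. The next theorem treats the rest.

**Theorem 4.** *Let $p>2$ and $\rho_k(t)\propto e^{-|t|^p}$.*

*(a) Suppose that $p\le3$, that (U) holds, and that $\Phi$ is admissible and locally Lipschitz. Then all ten types give the nonempty set $\operatorname{argmin}(\Phi+Q)$.*

*(b) Let $X=\ell^2$ and $e_k=k^{-\beta}\delta_k$ with $\beta>1/2$. For some bounded continuous $\Phi$, the posterior has no mode of any centred type.*

*(c) If $p>3$, take $1/2<\beta<(p-2)/2$ in (b). There is $g\in\ell^2$ such that, for every $y\ne0$, the potential $\Phi(x)=\frac12(y-\langle g,x\rangle)^2$ gives a posterior with no mode of any centred type.*

*(d) There are a series prior (not satisfying (U)) and $f\in X^*$ such that, for every $y\ne0$, the potential $\Phi(x)=\frac12(y-f(x))^2$ gives a posterior with no mode of any of the ten types.*

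A concrete instance of (c) is $p=4$, $\beta=2/3$ and $g_k=k^{-2/3}$.

These results give a criterion of the kind requested in [KLS]. Their Lebesgue axiom says that modes are the maximisers of a continuous density. Its infinite-product analogue says that, for series priors satisfying (U) and admissible $\Phi$, modes are the maximisers of $e^{-\Phi-Q}$. By Theorems 2(b) and 4(c), **exactly the four moving types satisfy this axiom, and the generalised mode is the most restrictive of them.**

## 3. Proof of Theorem 1

For continuous $\Phi$ with $e^{-\Phi}\in L^1(\mu)$, put
$$F_r(x)=-\log\Big(\frac1{M_r(\mu)}\int_{B_r(x)}e^{-\Phi}\,d\mu\Big).$$
Then $\inf F_r$ is finite, and $\mu^\Phi(B_r(x))/M_r(\mu^\Phi)=\exp(\inf F_r-F_r(x))$. If $u_n\to u$ and $r_n\to0$, continuity gives
$$F_{r_n}(u_n)=J_{r_n}(u_n)+\Phi(u)+o(1).\tag{1}$$

**Lemma 5.** *Let $\mu$ be regular, and suppose that $F_r$ also satisfies (R1). Then $\Phi+I$ attains its minimum, and its minimisers are exactly the generalised modes of $\mu^\Phi$. A minimiser $u$ is a strong mode if and only if $J_r(u)\to I(u)$.*

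*Proof.* Since $\inf J_r=0$, conditions (R1) and (R2) give $\min I=0$. Fix $r_n\to0$. By (1) and (R3),
$$\limsup_n\,\inf F_{r_n}\le\inf(\Phi+I)<\infty.$$
Choose $u_n$ with $F_{r_n}(u_n)-\inf F_{r_n}\to0$. Every subsequence has a further subsequence converging to some $u$. Along it, (1) and (R2) give $(\Phi+I)(u)\le\liminf_n\inf F_{r_n}$. Hence the minimum is attained, and $\inf F_r\to\min(\Phi+I)$.

So $u$ is a generalised mode exactly when, for every $r_n\to0$, some $u_n\to u$ satisfies $F_{r_n}(u_n)\to\min(\Phi+I)$. By (1), (R2) and (R3), this means that $u$ is a minimiser. The last claim follows from (1) with $u_n=u$. ∎

**Lemma 6.** *Let $I$ be any function satisfying (R2). If $u$ is a mode of $\mu^\Phi$ of any type, then for all $v\in X$,*
$$\Phi(u)+I(u)\le\Phi(v)+\limsup_{r\to0}J_r(v).$$
*For a centred type, the same holds with $\liminf_{r\to0}J_r(u)$ in place of $I(u)$.*

*Proof.* We may assume that the right side is finite, so $v\in\operatorname{supp}\mu^\Phi$. By (K2), $\limsup_n\big(F_{r_n}(u_n)-F_{r_n}(v)\big)\le0$. Apply (1) and (R2). ∎

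**Sufficiency.** If $\Phi$ is bounded below, then $F_r\ge J_r+\inf\Phi$, so Lemma 5 applies. This proves sufficiency in (a), together with the description of the modes. If $\mu$ is strongly regular, all minimisers are strong modes. Now (K1) and Lemma 6 identify all ten types.

**Necessity.** We use three standard facts about separable metric spaces [DM, Chapters 6 and 8]:

- Every sequence of functions has a Γ-convergent subsequence.
- Γ-limits are lower semicontinuous.
- A sequence Γ-converges if all its Γ-convergent subsequences have the same limit.

Assume that every bounded continuous $\Phi$ gives a generalised mode. Let $I$ be the Γ-limit of $J_{r_n}$ along some $r_n\to0$. For any generalised mode $u$ of $\mu^\Phi$, (1) gives
$$(\Phi+I)(u)\le\liminf_n\inf F_{r_n}\le\limsup_n\inf F_{r_n}\le\inf(\Phi+I).$$
Therefore
$$u\in\operatorname{argmin}(\Phi+I),\qquad \inf F_{r_n}\to\min(\Phi+I).\tag{2}$$
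Taking $\Phi=0$ gives $\min I=0$.

*Step 1: the limit is unique.* Let $I_1,I_2$ be two such limits. Fix a bounded continuous $\Phi$ and put $\Lambda_i(t)=\min(t\Phi+I_i)$. These functions are Lipschitz and vanish at $0$. Let $u_t$ be a generalised mode of $\mu^{t\Phi}$. By (2), for both values of $i$ and all real $s$,
$$\Lambda_i(s)\le\Lambda_i(t)+(s-t)\Phi(u_t).$$
So $\Lambda_1'(t)=\Phi(u_t)=\Lambda_2'(t)$ for almost every $t$, and $\Lambda_1(1)=\Lambda_2(1)$.

Take $\Phi=L\min\{1,d(\cdot,x)\}$ and let $L\to\infty$. By lower semicontinuity, $\Lambda_i(1)\to I_i(x)$. Thus $I_1=I_2=:I$, and (R2) and (R3) hold along every null sequence.

*Step 2: $I$ has compact sublevel sets.* These sets are closed. If one is not compact, there are distinct points $y_j$ with no convergent subsequence and $\sup_jI(y_j)<\infty$. Choose $s_j\to0$ so that the balls $B_{s_j}(y_j)$ are disjoint and $I>I(y_j)-\frac1{2j}$ on the $j$th ball. This family of balls is locally finite. Hence
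$$\Phi(x)=-\sum_j\Big(I(y_j)+1-\frac1j\Big)\Big(1-\frac{d(x,y_j)}{s_j}\Big)_+$$
is bounded and continuous. We have $\Phi+I>-1$ everywhere, while $(\Phi+I)(y_j)\to-1$. This contradicts (2).

*Step 3: (R1) holds.* Suppose that $J_{r_n}(u_n)\le K$ and that $(u_n)$ has no convergent subsequence. The set $A=\{I\le K+1\}$ is nonempty and compact, so $\liminf_nd(u_n,A)>\varepsilon$ for some $\varepsilon>0$. Put
$$\Phi=-(K+1)\min\{1,d(\cdot,A)/\varepsilon\}.$$
Then $\Phi+I\ge0$, but $F_{r_n}(u_n)\le-1$ for large $n$. This contradicts (2) and proves (a).

*Step 4: every $x$ with $I(x)<\infty$ is the unique minimiser of $\Phi+I$ for some bounded continuous $\Phi$.* The function
$$w(t)=\sup_{d(y,x)\le t}\big(I(x)-I(y)\big)$$
is nonnegative, bounded and nondecreasing. Lower semicontinuity gives $w(0+)=0$. Set $\tilde w(0)=0$ and $\tilde w(t)=\min\{t,1\}+t^{-1}\int_t^{2t}w$ for $t>0$. Then $\tilde w$ is bounded and continuous, and $\tilde w>w$ on $(0,\infty)$. Take $\Phi=\tilde w(d(\cdot,x))$.

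Finally, suppose that strong modes always exist. Then $\mu$ is regular by (a). If $I(x)<\infty$, the strong mode for the potential in Step 4 must be $x$, so Lemma 5 gives $J_r(x)\to I(x)$. If $I(x)=\infty$, the same follows from (R2). This proves (b). ∎

## 4. Inequalities for shifted balls

### 4.1 The upper bound

The next result compares the cost of shifting a ball with an ordinary tail probability. Its constants do not depend on the norm, the radius or the coefficient laws.

**Theorem 7 (quantitative Anderson inequality).** *For every series prior, $M_r(\mu)=\mu(B_r(0))$. If $f\in X^*$ and $a:=f(x)-r\|f\|>0$, then*
$$\frac{\mu(B_r(x))}{\mu(B_r(0))}\le2\,\mathbb P\Big(\sum_k|\xi_kf(e_k)|\ge\frac a2\Big).\tag{3}$$
*Under (H), also*
$$\frac{\mu(B_r(x))}{\mu(B_r(0))}\le2^{14}\,\mathbb P\Big(f(S)\ge\frac{3a}8\Big).\tag{4}$$

The idea of combining scale mixtures with a correlation inequality for the scales comes from [ENT] and [Se]. Step 4 below is in the spirit of Montgomery-Smith's bound for Rademacher sums [MS]. We use three classical results.

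- *Prékopa–Leindler:* for nonnegative measurable functions on $\mathbb R^n$, if $h(\frac{y+y'}2)\ge\sqrt{h_1(y)h_2(y')}$ for all $y,y'$, then $\int h\ge\sqrt{\int h_1\int h_2}$.
- *Prékopa:* marginals of log-concave functions are log-concave.
- *Harris:* an increasing function and a decreasing function of independent real random variables have nonpositive covariance.

*Proof.* We first work with $\xi=(\xi_1,\dots,\xi_n)$. Fix $s<r$, put $b_k=f(e_k)$, and define subsets of $\mathbb R^n$ by
$$A=\Big\{t:\Big\|\sum_{k\le n}t_ke_k-x\Big\|<s\Big\},\qquad D=\Big\{t:\Big\|\sum_{k\le n}t_ke_k\Big\|<s\Big\}.$$
Both are convex, $D$ is symmetric, $\frac12(A-A)\subset D$, and $\sum b_kt_k\ge a$ on $A$.

*Step 1: mixtures.* We write $\xi_k=R_kZ_k$ in law. Here all the variables are independent, $R_k>0$, and the $Z_k$ have a common even density $\kappa$ on $[-1,1]$.

In general we take $\kappa=\frac12$ and put $\theta=0$. This is the layer-cake decomposition of $\rho_k$.

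Under (H) we can instead take $\kappa(z)=\frac34(1-z^2)$, and we put $\theta=1$. Indeed, $\rho_k(\sqrt{\cdot})$ is convex and decreases to $0$. So $\rho_k(t)=\int(v-t^2)_+\,\pi_k(dv)$ for $t\neq0$, where the positive measure $\pi_k$ is its second derivative on $(0,\infty)$.

In both cases $\kappa(z)e^{\theta z^2}$ is log-concave. The product density $\kappa_n=\kappa^{\otimes n}$ therefore satisfies
$$\sqrt{\kappa_n(y)\kappa_n(y')}\le e^{-\theta|(y-y')/2|^2}\,\kappa_n\Big(\frac{y+y'}2\Big).\tag{5}$$

*Step 2: fixed scales.* For $R\in(0,\infty)^n$, write $Rz=(R_kz_k)_k$ and $G(R)=\mathbb P_Z(RZ\in D)$. Put
$$\psi(R)=\sup\Big\{e^{-\theta|z|^2}:z\in[0,1]^n,\ \sum_k|b_k|R_kz_k\ge a\Big\},$$
with $\sup\emptyset=0$.

Let $A'=\{z\in[-1,1]^n:Rz\in A\}$, and take $y\in A'$ and $y'\in-A'$. Then $R\frac{y+y'}2\in D$. By convexity $\frac{y-y'}2\in A'$, so the exponential factor in (5) is at most $\psi(R)$. The sets $A'$ and $-A'$ have equal mass under $\kappa_n$. Prékopa–Leindler now gives
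$$\mathbb P_Z(RZ\in A)\le\psi(R)G(R).$$
The same argument with $1$ in place of $\psi$ gives $\mathbb P(\xi\in A)\le\mathbb P(\xi\in D)$ for every $x$, without reference to $f$.

*Step 3: averaging the scales.* By Prékopa's theorem and symmetry, the function
$$t\mapsto\mathbb P_Z\big((t,R_2Z_2,\dots,R_nZ_n)\in D\big)\tag{6}$$
is log-concave and even. It is therefore nonincreasing in $|t|$, and the same holds for each coordinate. Hence $G$ is nonincreasing in each $R_k$. The function $\psi$ is upper semicontinuous and nondecreasing in each $R_k$. By Harris's inequality,
$$\mathbb P(\xi\in A)\le\mathbb P(\xi\in D)\;\mathbb E\psi(R).\tag{7}$$

*Step 4: bounding $\psi$.* Fix $R$ and put $c_k=|b_k|R_k$.

Let $\theta=0$. If $\psi(R)>0$, then $\sum c_k\ge a$. The variable $\sum c_k|Z_k|$ is symmetric about $\frac12\sum c_k$. Thus
$$\psi(R)\le2\,\mathbb P_Z\Big(\sum c_k|Z_k|\ge\frac a2\Big).\tag{8}$$

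Let $\theta=1$, and take $z\in[0,1]^n$ with $\sum c_kz_k\ge a$. Let $\tilde{\mathbb P}$ have density $\prod_k(1+z_k\operatorname{sgn}Z_k)$ with respect to $\mathbb P_Z$. Under $\tilde{\mathbb P}$, the $Z_k$ are independent with means $\frac38z_k$ and second moments $\frac15$.

The centred variables $Y_k=Z_k-\frac38z_k$ satisfy $|Y_k|\le\frac{11}8$ and $\tilde{\mathbb E}Y_k^2\ge\frac{19}{320}$. So $\tilde{\mathbb E}Y_k^4\le32(\tilde{\mathbb E}Y_k^2)^2$. By independence, $Y=\sum c_kY_k$ satisfies the same inequality. Hölder's inequality and the centring of $Y$ give, with norms taken under $\tilde{\mathbb P}$,
$$\frac{\|Y\|_2}{\sqrt{32}}\le\frac{\|Y\|_2^3}{\|Y\|_4^2}\le\|Y\|_1=2\tilde{\mathbb E}Y_+\le2\|Y\|_2\,\tilde{\mathbb P}(Y>0)^{1/2}.$$
Hence the event $\Omega=\{\sum c_kZ_k\ge3a/8\}$ has $\tilde{\mathbb P}(\Omega)\ge2^{-7}$. By Cauchy–Schwarz,
$$2^{-14}\le\mathbb P_Z(\Omega)\prod_k(1+z_k^2)\le\mathbb P_Z(\Omega)\,e^{|z|^2}.$$
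Taking the supremum over $z$ and using the symmetry of the $Z_k$, we obtain
$$\psi(R)\le2^{14}\,\mathbb P_Z\Big(\sum b_kR_kZ_k\ge\frac{3a}8\Big).\tag{9}$$

*Step 5: the limit.* Insert (8) or (9) into (7) and let $n\to\infty$. Since the partial sums converge to $S$,
$$\mu(B_s(x))\le\liminf_n\mathbb P(\xi\in A),\qquad\limsup_n\mathbb P(\xi\in D)\le\mu(B_r(0)).$$
The upper limits of the two tail probabilities are at most those in (3) and (4). This follows from monotonicity in the first case, and from closedness of the half-line in the second. Now let $s\uparrow r$. The same limit in the last claim of Step 2 gives $\mu(B_r(x))\le\mu(B_r(0))$. ∎

### 4.2 The lower bound

The following symmetrisation is classical for Gaussian measures. It appears in [ADH] for $p$-exponential measures with $1\le p\le2$.

**Lemma 8.** *Let the $V_k$ be finite and let $x=\sum x_ke_k$. Suppose that $d_k\ge0$ are nondecreasing functions with*
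$$\tfrac12V_k(t+x_k)+\tfrac12V_k(t-x_k)-V_k(t)\le d_k(|t|)\qquad(t\in\mathbb R).$$
*Then $J_r(x)\le\sum_k\mathbb Ed_k(|\xi_k|)$ for all $r>0$.*

*Proof.* Assume that the sum is finite. Take $s<r$ and $D$ as above. Put $h=(x_1,\dots,x_n)$ and let $\varrho$ be the density of $\xi$. By symmetry and the arithmetic–geometric mean inequality,
$$\mathbb P(\xi\in D+h)=\int_D\frac{\varrho(t+h)+\varrho(t-h)}2\,dt\ge\int_De^{-\sum_{k\le n}d_k(|t_k|)}\varrho(t)\,dt.$$
Averaging (6) shows that $\mathbb P(\xi\in D\mid\xi_k=t)$ is nonincreasing in $|t|$. Therefore $\mathbb E[d_k(|\xi_k|)\mid\xi\in D]\le\mathbb Ed_k(|\xi_k|)$. Jensen's inequality gives
$$\mathbb P(\xi\in D+h)\ge e^{-\sum_k\mathbb Ed_k(|\xi_k|)}\,\mathbb P(\xi\in D).$$
As $n\to\infty$, the upper limit of the left side is at most $\mu(B_r(x))$, and $\liminf_n\mathbb P(\xi\in D)\ge\mu(B_s(0))$. Let $s\uparrow r$. ∎

## 5. Proof of Theorem 2

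Put $P_mx=\sum_{k\le m}x_ke_k$ and $T_m=\mathrm{Id}-P_m$, with $T_0=\mathrm{Id}$.

**Changing finitely many coordinates.** This part applies to every series prior. By independence,
$$\mu(B_r(x))=\mathbb E\int_{\mathbb R^m}\mathbf 1\Big\{\Big\|\sum_{k\le m}t_ke_k+T_mS-T_mx\Big\|<r\Big\}\prod_{k\le m}\rho_k(x_k+t_k)\,dt.$$
The same formula with $\rho_k(t_k)$ in the product gives $\mu(B_r(T_mx))$. Where the indicator is nonzero, $|t_k|\le\varepsilon_k:=r\|e_k^*\|$. Compare the integrands and use $J_r(T_mx)\ge0$. For all small $r$, depending only on $m$, this gives
$$\sum_{k\le m}\big[V_k((|x_k|-\varepsilon_k)_+)-V_k(\varepsilon_k)\big]\le J_r(x)\le J_r(T_mx)+\sum_{k\le m}V_k(|x_k|+\varepsilon_k).\tag{10}$$
Each $V_k$ is lower semicontinuous, and continuous at $0$. Hence
$$u_n\to x,\quad r_n\to0\quad\Longrightarrow\quad\liminf_nJ_{r_n}(u_n)\ge\sum_kV_k(x_k).\tag{11}$$

**Proof of (R1) and (R2).** Put $N_m=\|T_mS\|$ under (H), and $N_m=\sup_{\|g\|\le1}\sum_{k>m}|\xi_kg(e_k)|$ under (U). In both cases $N_0=N$ and $N_m\to0$ almost surely. Under (U), this is a standard characterisation of unconditional convergence.

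Apply Theorem 7 with $f=g\circ T_m$, where $\|g\|=1$ and $g(T_mx)=\|T_mx\|$. This gives
$$e^{-J_r(x)}\le2^{14}\,\mathbb P\Big(N_m\ge\tfrac38\big(\|T_mx\|-r\|T_m\|\big)\Big).\tag{12}$$
The bound is trivial when the threshold is nonpositive.

Let $r_n\to0$ and $J_{r_n}(u_n)\le K$. By (12) with $m=0$, the sequence $(u_n)$ is bounded. Given $\varepsilon>0$, all large $m$ satisfy $2^{14}\mathbb P(N_m\ge3\varepsilon/8)<e^{-K}$. For these $m$, (12) gives
$$\limsup_n\|T_mu_n\|\le\varepsilon.$$
Since $P_m$ has finite rank, $(u_n)$ is totally bounded. This proves (R1).

The same estimate shows that every limit point $x$ satisfies $T_mx\to0$, that is, $x=\sum x_ke_k$. Together with (11), this proves (R2) with $I=Q$.

**Proof of (R3).** Let $Q(x)<\infty$ and put $v_m=(1-\frac1m)P_mx$. Then $v_m\to x$ and $T_mv_m=0$. Since $J_r(0)=0$, the upper bound in (10) gives
$$\limsup_{r\to0}J_r(v_m)\le\sum_{k\le m}V_k(x_k)\le Q(x).\tag{13}$$
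Given $r_n\to0$, take $u_n=v_{m(n)}$ with $m(n)\to\infty$ slowly enough. Thus $\mu$ is regular.

**Strong regularity under (H).** The function $W=V_k(\sqrt\cdot)$ is concave with $W(0)=0$, and hence subadditive. So
$$\tfrac12V_k(t+h)+\tfrac12V_k(t-h)\le W(t^2+h^2)\le V_k(t)+V_k(h).$$
Lemma 8 with the constants $d_k=V_k(x_k)$ gives $J_r\le Q$. With (R2), this shows that $J_r\to Q$ pointwise.

**Admissible potentials.** Since $\|S\|\le N$, we have $e^{-\Phi}\in L^1(\mu)$. For $r\le1$,
$$F_r(x)\ge J_r(x)-\phi(\|x\|+1).\tag{14}$$
If also $t=\|x\|\ge3$, then $\frac38(t-1)\ge\frac{t+1}6$. By (12),
$$e^{-F_r(x)}\le2^{14}e^{\phi(t+1)}\mathbb P(6N\ge t+1)\le2^{14}\,\mathbb E\big[e^{\phi(6N)};\,6N\ge t+1\big].$$
The right side tends to $0$ as $t\to\infty$. So if $F_{r_n}(u_n)$ is bounded above, then $(u_n)$ is bounded, and by (14) so is $J_{r_n}(u_n)$. Thus $F_r$ satisfies (R1).

By Lemma 5, minimisers of $\Phi+Q$ exist and are generalised modes. Under (H) they are strong modes. Conversely, let $u$ be a mode of any type, and let $Q(x)<\infty$. Lemma 6 and (13) give $(\Phi+Q)(u)\le\Phi(v_m)+Q(x)$. Letting $m\to\infty$ shows that $u$ is a minimiser. Now (K1) completes the proof. ∎

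We record a consequence of (10) and (11) for later use. If the $V_k$ are continuous and $Q(x)<\infty$, then
$$\lim_{m\to\infty}\sup_{r>0}J_r(T_mx)=0\quad\Longrightarrow\quad J_r(x)\to Q(x).\tag{15}$$

## 6. Proof of Theorem 3

**(ii) implies (i).** Hypothesis (U) holds, so $\mu$ is regular with functional $Q$.

Condition on all coefficients except $\xi_k$. By 1-unconditionality, the event $S\in B_r(x)$ has the form $|\xi_k-x_k|<s$, where $s\ge0$ does not depend on $x_k$. Replacing $x_k$ by $0$ therefore multiplies the ball mass by at most $e^{\omega(x_k)}$. Iterate, and use $T_nx\to0$ and Fatou's lemma. This gives
$$J_r(x)\le\sum_k\omega(x_k).$$
If $Q(x)<\infty$, then $V(x_k)\le1$ for large $k$. So for large $m$ we have $J_r(T_mx)\le C\sum_{k>m}V(x_k)$, and (15) applies. If $Q(x)=\infty$, use (R2).

**(i) implies (ii).** The set $\{V\le1\}$ is a compact interval $[-T,T]$, and $\omega$ is bounded on it. Indeed, the ratio defining $\omega$ is at most $\rho(0)/\rho(2T+1)$ for $s\le T+1$, and at most $1/\mathbb P(|\xi|<1)$ otherwise.

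If (ii) fails, choose $t_j\in[-T,T]$ and $s_j>0$ with
$$w_j:=\log\frac{\mathbb P(|\xi|<s_j)}{\mathbb P(|\xi-t_j|<s_j)}>4^jV(t_j).$$
Split $\mathbb N$ into consecutive blocks of sizes $n_j=\lceil j/w_j\rceil$. Take $X=c_0$, and put $e_k=\sigma_j\delta_k$ and $x_k=t_j$ on block $j$. Choose $\sigma_j>0$ so small that $\sigma_j\to0$, that $r_j:=\sigma_js_j\to0$, and that
$$\mathbb P\Big(\sigma_j\max_{k\in\text{block }j}|\xi_k|>1/j\Big)\le2^{-j}.$$
Then $S$ converges almost surely, $x=\sum x_ke_k$ lies in $c_0$, and
$$Q(x)=\sum_jn_jV(t_j)\le\sum_j4^{-j}(j+w_j)<\infty.$$
Ball masses in $c_0$ factor over the coordinates, and each factor is largest when its centre is $0$. So $J_{r_j}(x)\ge n_jw_j\ge j$. The prior is regular with functional $Q$, but $J_r(x)\not\to Q(x)$. Thus (i) fails. ∎

## 7. Proof of Theorem 4

### Part (a)

Let $\|f\|\le1$ and $c=\sum_{k\le n}|f(e_k)|$. The Paley–Zygmund inequality, applied to $\sum_{k\le n}|\xi_kf(e_k)|\le N$, gives
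$$\mathbb P\Big(N\ge\frac c2\,\mathbb E|\xi_1|\Big)\ge\frac{(\mathbb E|\xi_1|)^2}{4\,\mathbb E\xi_1^2}.$$
Since $N$ is finite, $c\le K$ for a constant $K$ independent of $f$ and $n$.

Let $x$ minimise $\Phi+Q$, and let $L$ be a Lipschitz constant for $\Phi$ near $x$. The vector $v=\sum_{k\le n}\operatorname{sgn}(x_k)e_k$ has norm at most $K$. By minimality, $Q(x)-Q(x-\varepsilon v)\le LK\varepsilon$ for small $\varepsilon>0$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
$$p\sum_{k\le n}|x_k|^{p-1}\le LK.$$
Since $p-1\le2$, it follows that $\sum x_k^2<\infty$.

For $|h|\le1$, Taylor's formula gives
$$\tfrac12|t+h|^p+\tfrac12|t-h|^p-|t|^p\le\tfrac12p(p-1)h^2(1+|t|)^{p-2}.$$
By Lemma 8, $J_r(T_mx)\le C_p\sum_{k>m}x_k^2$ for large $m$ and all $r$. By (15) and Lemma 5, $x$ is a strong mode. Theorem 2(b) and (K1) finish the proof. ∎

### Parts (b) and (c)

The prior in (b) satisfies (U), since $\mathbb E\sum k^{-2\beta}\xi_k^2<\infty$.

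**Lemma 9.** *For this prior, let $x_k=c_0k^{-\gamma}$ with $c_0\ne0$ and $0<\gamma<1/2$. Then $J_r(x)\to\infty$ as $r\to0$.*

*Proof.* Put $Y_x=\|S-x\|^2=\sum_kk^{-2\beta}(\xi_k-x_k)^2$ and $G(t)=\mathbb P(Y_0\le t)$. The variable $Y_0$ has no atoms, so $G(r^2)=\mu(B_r(0))>0$ and $G(0+)=0$. The function $G$ is log-concave on $(0,\infty)$: apply Prékopa's theorem to the finite sums and take the decreasing limit.

Let $\lambda\ge0$ be a supergradient of $\log G$ at $r^2$, and put $q=G(r^2)e^{-\lambda r^2}$. Then $G(t)e^{-\lambda t}\le q$ for all $t>0$. Taking $t=1$ gives $e^{-\lambda}\le q/G(1)$, so $\lambda\to\infty$ as $r\to0$. Splitting the next integral at $t=1$ gives
$$\mathbb Ee^{-\lambda Y_0}=\int_0^\infty\lambda e^{-\lambda t}G(t)\,dt\le\lambda q+e^{-\lambda}\le\big(\lambda+G(1)^{-1}\big)q.$$
By Markov's inequality, $\mu(B_r(x))\le e^{\lambda r^2}\mathbb Ee^{-\lambda Y_x}$. Therefore
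$$e^{-J_r(x)}\le\big(\lambda+G(1)^{-1}\big)\prod_k\frac{L_{\lambda k^{-2\beta}}(x_k)}{L_{\lambda k^{-2\beta}}(0)},\qquad L_\tau(h):=\mathbb Ee^{-\tau(\xi_1-h)^2}.$$
Every factor in the product is at most $1$, because $\mathbb P(|\xi_1-h|<s)\le\mathbb P(|\xi_1|<s)$ for all $s$.

The function $L_\tau(h)$ is smooth in $(\tau,h)$ for $\tau>0$, and even in $h$. Integration by parts gives
$$L_\tau''(0)=-\int\big(e^{-\tau t^2}\big)'\rho_1'(t)\,dt<0.$$
By compactness, there are $c,h_0>0$ such that $L_\tau(h)\le L_\tau(0)e^{-ch^2}$ for all $\tau\in[4^{-\beta},1]$ and $|h|\le h_0$.

Put $n=\lambda^{1/(2\beta)}$, and apply this bound to the factors with $n\le k\le2n$. For small $r$ and some $c'>0$,
$$e^{-J_r(x)}\le\big(n^{2\beta}+G(1)^{-1}\big)\exp\big(-c'n^{1-2\gamma}\big)\longrightarrow0.\qquad∎$$

By Lemma 6 with $v=0$, such a point $x$ is not a centred mode for any continuous potential.

*Proof of (b).* Take $x_k=k^{-\gamma}$ with $1/p<\gamma<1/2$. Then $Q(x)<\infty$. Step 4 of Section 3 gives a bounded continuous $\Phi$ for which $x$ is the only minimiser of $\Phi+Q$. By Theorem 2(b), any centred mode would have to be $x$, so there is none. ∎

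In particular, the formal negative log-density $Q$ is not an Onsager–Machlup functional on $\{Q<\infty\}$, even for the smooth density proportional to $e^{-t^4}$.

*Proof of (c).* Since $p>2\beta+2$, we can choose $\gamma$ with
$$\frac{\beta+1/2}{p-1}<\gamma<\frac12.$$
Then $g_k=k^{\beta-\gamma(p-1)}$ defines an element of $\ell^2$, and $\langle g,e_k\rangle=k^{-\gamma(p-1)}$.

A centred mode $x$ would minimise $\Phi+Q$. Differentiating along $e_k$ gives
$$p|x_k|^{p-1}\operatorname{sgn}x_k=(y-\langle g,x\rangle)\,k^{-\gamma(p-1)}.$$
If $y=\langle g,x\rangle$, then $x=0$ and hence $y=0$, which is excluded. So $x_k=c_0k^{-\gamma}$ with $c_0\ne0$. Such a point is not a centred mode. ∎

### Part (d)

Let $X$ be the closed span of $\{\cos k\vartheta:k\ge1\}$ in $C(\mathbb T)$. Put $e_k=k^{-(1-1/p)}\cos k\vartheta$. Rescaled Fourier coefficients give the biorthogonal functionals.

A theorem of Paley and Zygmund [Z, Chapter V, §8] states that $\sum\pm a_k\cos k\vartheta$ converges uniformly for almost all signs if $\sum a_k^2\log^2(k+1)<\infty$. Since $p>2$, this condition holds almost surely for $a_k=k^{-(1-1/p)}|\xi_k|$. So $S$ defines a series prior.

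Let $f(x)=x(0)$. Put $h_n=\sum_{k\le n}1/k$ and
$$v_n=\frac y{h_n}\sum_{k\le n}k^{-1/p}e_k.$$
Then $\Phi(v_n)=0$. By (10), $\limsup_{r\to0}J_r(v_n)\le|y|^ph_n^{1-p}$, which tends to $0$.

Suppose that $x$ is a mode of any type. By (11), Lemma 6 applies with $I(x)=\sum|x_k|^p$. It gives $\Phi(x)+\sum|x_k|^p=0$. So all Fourier coefficients of $x$ vanish, while $x(0)=y\ne0$. This is impossible. ∎
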